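\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dra}{\dashrightarrow}

\title[Dense orbits of skew-linear self-maps]{Zariski dense orbits of skew-linear self-maps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a dominant rational self-map of a variety $X$ over an algebraically closed field $k$, let $A\in\GL_N(k(X))$, and let $f(x,y)=(g(x),A(x)y)$. A theorem of Ghioca and Xie states that if the Zariski dense orbit conjecture holds on all birational models of $g$, then it holds on all birational models of $f$. We give a short proof, in which the only geometric tool is Chevalley's theorem on constructible images. It works in any characteristic. It also reaches every birational model of $f$, whereas the original argument, as Xie later observed, gives the conclusion only on $X\times\A^N$.
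\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

We fix an algebraically closed field $k$. Varieties are irreducible and quasiprojective over $k$, and are identified with their sets of $k$-points; closed subsets may be reducible. Topological terms refer to the Zariski topology.

Let $g:X\dra X$ be a dominant rational self-map of a variety. A function $\psi\in k(X)$ is \emph{invariant} if $\psi\circ g=\psi$, and $k(X)^g$ is the field of invariant functions. A point $x_0\in X$ has a \emph{well-defined orbit} if there are $x_1,x_2,\ldots\in X$ such that $g$ is regular at $x_n$ and $g(x_n)=x_{n+1}$ for all $n\ge 0$. We then write $\OO_g(x_0)=\{x_n: n\ge0\}$. A \emph{dense orbit} is a well-defined orbit which is dense in $X$. A \emph{birational model} of $(X,g)$ is a pair $(Y,\rho\circ g\circ\rho^{-1})$, where $\rho:X\dra Y$ is a birational map of varieties.

\subsection{Zariski dense orbits}

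The following conjecture is due to Medvedev and Scanlon \cite{MS} and to Amerik and Campana \cite{AC}, and goes back to a conjecture of Zhang \cite{Zhang}.

\begin{con}\label{con:dense}
Let $k$ have characteristic $0$. If a dominant rational map $g:X\dra X$ satisfies $k(X)^g=k$, then it has a dense orbit.
\end{con}

The hypothesis is birationally invariant, but the conclusion is not obviously so. This motivates a definition of Ghioca and Xie \cite[Definition~1.2]{GX}.

\begin{defi}
The pair $(X,g)$ is \emph{good} if either $k(X)^g\ne k$, or every birational model of $(X,g)$ has a dense orbit.
\end{defi}

\begin{rem}\label{rem:good}
When $k(X)^g=k$, the pair $(X,g)$ is good if and only if every nonempty open set $U\subseteq X$ contains an entire dense orbit of $g$. Indeed, $U$ with the rational self-map induced by $g$ is a birational model, and a dense orbit of this model is a dense orbit of $g$ lying in $U$. Conversely, a birational map $\rho:X\dra Y$ is an open immersion on some nonempty open set $U$, and it carries a dense orbit lying in $U$ to a dense orbit of $\rho\circ g\circ\rho^{-1}$. Thus goodness is the \emph{strong ZD-property} of \cite{Xie}.
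\end{rem}

Our aim is a simple proof of the next result, which in characteristic $0$ is the main theorem of \cite{GX} (Theorem~1.4 there).

\begin{thm}\label{thm:main}
Let $g:X\dra X$ be a dominant rational map, let $N\ge 1$ and $A\in\GL_N(k(X))$, and define
\[
f:X\times\A^N\dra X\times\A^N,\qquad f(x,y)=(g(x),A(x)y).
\]
If $(X,g)$ is good, then so is $(X\times\A^N,f)$.
\end{thm}

The map $f$, which is dominant, is called \emph{skew-linear}. We deduce Theorem~\ref{thm:main} from a statement about a single fiber.

\begin{thm}\label{thm:fiber}
Let $f(x,y)=(g(x),A(x)y)$ be a skew-linear map as above, and assume that $k(X\times\A^N)^f=k$. Let $x_0\in X$ have a dense orbit under $g$, at each point of which $A$ is regular and invertible. Then $(x_0,v)$ has a dense orbit under $f$ for every $v$ in some nonempty open subset of $\A^N$.
\end{thm}

This gives the dichotomy announced in the abstract of \cite{GX}, with the understanding, also needed in the proof there, that the orbit in the base avoids the locus where $A$ is undefined or singular.

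\subsection{Previous results and the sources of the argument}

Conjecture~\ref{con:dense} is known over uncountable fields \cite{AC,BGR}. Over arbitrary algebraically closed fields of characteristic $0$, the known cases include split polynomial maps \cite{MS}, group endomorphisms of connected commutative linear algebraic groups \cite{GH}, and endomorphisms of smooth projective surfaces \cite{Xie}.

Ghioca and Xie approach Theorem~\ref{thm:main} by describing all the $f$-invariant subvarieties which dominate $X$. They compare the fibers of such subvarieties using a parameter space of cycles and the theorem of Amerik and Campana over a larger field. They then construct a torsor under a subgroup of $\GL_N$, trivialize it over a generically finite cover of $X$, and apply Rosenlicht's theorem \cite{Ros} to that subgroup. Xie later noted \cite[\S1.1, footnote to the historical note]{Xie} that this argument proves Conjecture~\ref{con:dense} for $(X\times\A^N,f)$, but not the goodness of that pair. We know of no other proof of the weaker conclusion, and of no earlier complete proof of the stated one.

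The proof below uses none of these tools, and it neither uses nor recovers the description of invariant subvarieties in \cite{GX}. Apart from elementary algebra, it relies on one result.

\smallskip
\noindent\textbf{Chevalley's theorem} \cite[Exercises~II.3.18 and~II.3.19]{Har}. \emph{The image of a morphism between schemes of finite type over $k$ is constructible. In particular, if the target is a variety and the image is dense, then the image contains a nonempty open set.}
\smallskip

The individual devices are not new. Cancelling a term in a shortest relation is the Dedekind--Artin argument for the independence of characters, and it is standard in difference Galois theory \cite[Chapter~1]{vdPS}. For $g(x)=x+1$, our matrices $A_n$ form the fundamental matrix of sequences of \cite[Proposition~4.1]{vdPS}, and Wibmer \cite[\S3]{Wib} studies them as an orbit in $\A^1\times\GL_N$. Recording a point together with the initial point of its orbit is the graph construction used for Rosenlicht's theorem and for its dynamical version in \cite{BGR}. Avoiding hypersurfaces of bounded degree by choosing a point of large degree is folklore; fields of definition play a related role in \cite{Xie}.

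Two later results are close in spirit to our intermediate steps. Bell, Moosa and Satriano \cite[\S2.2]{BMS} obtain invariant functions from a covering family of invariant subvarieties, by way of the Amerik--Campana theorem; compare Lemma~\ref{lem:graph}. Kamensky and Moosa \cite{KM} use binding groups to show that, in characteristic $0$, an isotrivial $\sigma$-variety with no nonconstant invariant function has finitely many maximal proper invariant subvarieties; compare Theorem~\ref{thm:fiber}.

\subsection{The plan of the paper}

In Section~\ref{sec:fiber} we show that an algebraic relation between $v$ and $f^n(x_0,v)$, valid for all $n$ and $v$, would produce a nonconstant invariant function. Chevalley's theorem then gives Theorem~\ref{thm:fiber}. In Section~\ref{sec:main} we choose $v$ so that the whole orbit stays in a prescribed open set, which gives Theorem~\ref{thm:main}.

\section{Zariski dense orbits}

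\subsection{Proof of Theorem~\ref{thm:fiber}}\label{sec:fiber}

Let $x_0,x_1,\dots$ be the given orbit of $g$. Put $A_0=\id$ and $A_{n+1}=A(x_n)A_n$, so that $A_n\in\GL_N(k)$. For every $v\in\A^N$ the orbit of $(x_0,v)$ is well defined, and
\begin{equation}\label{eq:orbit}
f^n(x_0,v)=(x_n,A_nv).
\end{equation}
We first treat all the initial vectors $v$ at once.

\begin{lem}\label{lem:graph}
The set $\Gamma=\{(x_n,A_nv,v): n\ge0,\ v\in\A^N\}$ is dense in $X\times\A^N\times\A^N$.
\end{lem}

\begin{proof}
Regard $y$ and $v$ as $N$-tuples of variables. Call $P\in k(X)[y,v]$ a \emph{relation} if there is a nonempty open set $U\subseteq X$ such that the coefficients of $P$ are regular on $U$ and $P$ vanishes at every point of $\Gamma$ lying over $U$. The relations form an ideal. If $\Gamma$ were not dense, we would get a nonzero relation by restricting to an affine open subset of $X$. So it suffices to show that this ideal is zero.

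Write $\sigma(P)=P(g(x),A(x)y,v)$. By \eqref{eq:orbit}, the map $f\times\id$ sends $\Gamma$ into itself. Hence, if $P$ is a relation over $U$, then $\sigma(P)$ is a relation over the nonempty open set of points $x$ at which $g$ and $A$ are regular and $g(x)\in U$.

Suppose that there is a nonzero relation. Choose one,
\[
P=\sum_\alpha p_\alpha v^\alpha\qquad\text{with }p_\alpha\in k(X)[y],
\]
involving as few monomials $v^\alpha$ as possible, and let $p=p_\beta$ be one of its nonzero coefficients. In the relation
\[
p\,\sigma(P)-\sigma(p)\,P=\sum_\alpha\bigl(p\,\sigma(p_\alpha)-\sigma(p)\,p_\alpha\bigr)v^\alpha
\]
the monomial $v^\beta$ cancels and no new monomial appears, so this relation is zero. Since $f$ is dominant, $\sigma(p)=p\circ f\ne0$. Thus each $p_\alpha/p$ is an $f$-invariant rational function on $X\times\A^N$, and so it is constant. Therefore
\[
P=p(x,y)\,q(v)\qquad\text{with }0\ne q\in k[v].
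\]
Let $U$ be an open set over which $P$ is a relation. Whenever $x_n\in U$, we have $p(x_n,A_nv)\,q(v)=0$ in $k[v]$. As $q\ne0$ and $A_n$ is invertible, $p(x_n,y)$ is the zero polynomial in $y$. These points $x_n$ are dense in $U$, so $p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Let $Z$ be the closure of $\{(x_n,A_n):n\ge0\}$ in $X\times\GL_N$. The image of the morphism
\[
Z\times\A^N\longrightarrow (X\times\A^N)\times\A^N,\qquad \bigl((x,M),v\bigr)\longmapsto\bigl((x,Mv),v\bigr)
\]
contains $\Gamma$. By Lemma~\ref{lem:graph} and Chevalley's theorem, it contains a nonempty open set $\Omega$. The projection $V$ of $\Omega$ to the last factor $\A^N$ is nonempty and open. For $v\in V$ we have
\[
\{z\in X\times\A^N:(z,v)\in\Omega\}\ \subseteq\ \{(x,Mv):(x,M)\in Z\}\ \subseteq\ \overline{\OO_f(x_0,v)},
\]
where the second inclusion follows from \eqref{eq:orbit} and the continuity of $(x,M)\mapsto(x,Mv)$. The set on the left is nonempty and open, so $\OO_f(x_0,v)$ is dense.
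\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to keep the orbit inside a given open set. This imposes infinitely many conditions on $v$. For example, in characteristic $0$ the orbit of $v$ under $y\mapsto 2y$ leaves $\A^1\setminus\{1\}$ whenever $v=2^{-n}$ with $n\geq 0$. However, the conditions will have bounded degree and a common finitely generated field of definition, so the next lemma lets us meet them all.

\begin{lem}\label{lem:avoid}
Let $k_0\subseteq k$ be a finitely generated field and let $d\ge0$. There is a point $v\in k^N$ at which no nonzero polynomial over $k_0$ of degree at most $d$ vanishes.
\end{lem}

\begin{proof}
We claim that $k$ has an element of degree greater than $d$ over any finitely generated subfield $L$. Indeed, $L$ has finite degree $e$ over a purely transcendental extension $E$ of the prime field. Take $\theta\in k$ of degree $r>de$ over the prime field, such as $2^{1/r}$ over $\Q$ or a generator of $\F_{\ell^r}$ over $\F_\ell$. Then $e\,[L(\theta):L]=[L(\theta):E]\ge[E(\theta):E]=r$, which proves the claim.

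Now choose $v_1,\dots,v_N$ in turn, with $v_i$ of degree greater than $d$ over $k_0(v_1,\dots,v_{i-1})$. By induction on $N$, the products $v_1^{j_1}\cdots v_N^{j_N}$ with $0\le j_i\le d$ are linearly independent over $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k(X\times\A^N)^f=k$, since otherwise there is nothing to prove. Then also $k(X)^g=k$. Goodness is a birational invariant, so we may take $X$ to be a closed subvariety of some $\A^m$. By Remark~\ref{rem:good}, we must find a dense orbit of $f$ inside a given nonempty open set $W\subseteq X\times\A^N$.

Write $g=G/c$ and $A=B/c$, where $c$ is a polynomial on $\A^m$ not vanishing identically on $X$, and $G$ and $B$ are an $m$-tuple and a matrix of polynomials. Choose a polynomial $h$ on $\A^m\times\A^N$ which vanishes on $(X\times\A^N)\setminus W$ but not on all of $X\times\A^N$. The set
\[
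U=\{x\in X:\ c(x)\det B(x)\ne0\ \text{ and }\ h(x,y)\ne0\text{ in }k[y]\}
\]
is nonempty and open. Since $(X,g)$ is good, $U$ contains a dense orbit $x_0,x_1,\dots$ of $g$. Define $A_n$ as in Section~\ref{sec:fiber}. By Theorem~\ref{thm:fiber}, there is a nonzero polynomial $Q$ on $\A^N$ such that $(x_0,v)$ has a dense orbit whenever $Q(v)\ne0$.

Let $k_0$ be the field generated by the coordinates of $x_0$ and the coefficients of $c$, $G$, $B$, $h$ and $Q$. By induction, all the $x_n$ and $A_n$ have their entries in $k_0$. Hence the polynomials
\[
h_n(v)=Q(v)\,h(x_n,A_nv)\qquad(n\ge0)
\]
have coefficients in $k_0$ and degree at most $\deg Q+\deg h$. They are nonzero, because $x_n\in U$ and $A_n$ is invertible. Lemma~\ref{lem:avoid} gives $v\in k^N$ with $h_n(v)\ne0$ for all $n$. The orbit of $(x_0,v)$ is dense since $Q(v)\ne0$, and it lies in $W$ since $h(x_n,A_nv)\ne0$ for all $n$.
\end{proof}

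\end{document}
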